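\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\Osc{\operatorname{Osc}}
\newcommand\rank{\operatorname{rank}}

\begin{document}

\title[Osculating spaces and scrolls]
{On varieties which osculate like rational normal scrolls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Piene and Tai proposed to characterize rational normal scrolls by the
dimensions of their osculating spaces. We show that their conditions do
not force a smooth $n$-fold in $\mathbb P^N$ to be a scroll at all,
whenever $N \geq 3n$ and $n$ does not divide $N+1.$ For $N+1 = (k+1)n$ we
consider the condition of order $k$ alone, which characterizes the balanced
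scroll among scrolls. For $n \geq 26$ and suitable $k,$ it is satisfied by
an embedding of any $n$-fold with a smooth morphism onto a surface.
\end{abstract}

\maketitle

\section{Introduction}
Let $X \subset \mathbb P^N$ be a smooth, irreducible and non-degenerate
complex projective variety of dimension $n \geq 2.$ The $m$-th
{\sl osculating space} $\Osc^m_x X$ at $x \in X$ is spanned by the partial
derivatives of order $\leq m$ of a local parametrization. If $X$ is a scroll
over a curve, these spaces have dimension at most $mn.$ For a rational
normal scroll $S(a_1,\ldots,a_n)$ this bound is attained at every point
as long as $m \leq \min a_i$ (cf. \cite{PS}).

Put $k = \lfloor (N+1)/n \rfloor - 1$ and suppose that $k \geq 2.$ Then
$\mathbb P^N$ contains a rational normal $n$-fold scroll with all
$a_i \in \{k,k+1\},$ and this scroll has the following two properties.
\begin{itemize}
\item[(A)] $\dim \Osc^k_x X = kn$ for all $x \in X.$
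\item[(B)] $\dim \Osc^m_x X \leq mn$ for all $x \in X$ and all $m.$
\end{itemize}
If $n$ divides $N+1,$ it is the {\sl balanced scroll} $S(k,\ldots,k).$
The problem whether (A) and (B) characterize these scrolls goes back to a
conjecture of Piene and Tai (cf. \cite{PT}, and \cite{LM} for an account
of the case of surfaces).

For $n = 2$ and $N$ odd the conjecture was proved by Ballico, Piene and
Tai (cf. \cite{PT}, \cite{BPT}). For $n=2$ and $N$ even, counterexamples
were found by Lanteri and by Lanteri and Mallavibarrena (cf. \cite{L},
\cite{LM}). Those counterexamples are again scrolls. In arbitrary dimension,
Lanteri, Mallavibarrena and Piene proved that a scroll over a curve which
satisfies (A) and has $kn \leq N \leq kn+n-1$ is $S(k,\ldots,k)$
(cf. \cite{LMP}). These results leave the question whether the osculating
spaces force $X$ to be a scroll in the first place.

We give two negative answers. If $n$ does not divide $N+1,$ then (A) and
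(B) hold for a suitable embedding of $\mathbb P^n$ which contains no line.
This settles the question for all such $n$ and $N.$ If $n$ divides $N+1,$
we show that the theorem of \cite{LMP} does not extend beyond scrolls.
In every dimension $n \geq 26$ there are varieties with property (A)
which are abelian or of general type. These varieties do not satisfy (B).
So we do not decide the case in which $n \geq 3$ divides $N+1$ and both
conditions are imposed.

The first construction uses the classical variety of powers of binary
forms (cf. \cite{AC}). The second places $X$ inside a higher order dual
variety of a surface, in the sense of \cite{P}. The link between small
osculating spaces at a {\sl general} point and families of linear spaces
goes back to Terracini (cf. \cite{DDI}). What we need here is control at
{\sl every} point, and this is provided by Lemma \ref{jets}.

\section{Main Results}
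All varieties are irreducible and defined over $\mathbb C.$ An embedding is
called non-degenerate if its image lies in no hyperplane.

\begin{theorem} \label{powers}
Let $n \geq 2,$ $k \geq 2$ and $N \geq (k+1)n.$ For every integer
$\ell \geq N/n$ there is a non-degenerate embedding of $X = \mathbb P^n$
in $\mathbb P^N,$ with $\mathcal O_X(1) = \mathcal O_{\mathbb P^n}(\ell),$
such that for all $x \in X$
\begin{itemize}
\item[(a)] $\dim \Osc^m_x X = mn$ if $m \leq k,$
\item[(b)] $\dim \Osc^m_x X \leq mn$ if $m > k.$
\end{itemize}
The image contains no line. In particular it is not a scroll.
\end{theorem}

For $k = \lfloor (N+1)/n \rfloor - 1,$ the inequality $N \geq (k+1)n$ says
precisely that $n$ does not divide $N+1.$ The next result reaches smaller
values of $N.$

\begin{theorem} \label{main}
Let $n, k \geq 1$ and $a \geq 0$ be integers such that
\begin{equation} \label{cond}
k \geq n+a+1 \quad \text{and} \quad k(2n-k-2a-3) \geq 4n+2,
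\end{equation}
and let $kn < N \leq kn + \binom{a+2}{2}.$ Let $X$ be a smooth projective
$n$-fold with a smooth morphism $\pi : X \to S$ onto a smooth projective
surface, and let $A$ be an ample line bundle on $X.$ Then for all
$\ell \gg 0$ there is a non-degenerate embedding $X \subset \mathbb P^N$
with $\mathcal O_X(1) = A^{\ell}$ and
\[
\dim \Osc^k_x X = kn \quad \text{for all } x \in X.
\]
Moreover, $\Osc^k_x X$ depends only on $\pi(x).$
\end{theorem}

\begin{corollary} \label{cor}
Let $n \geq 26,$ $k = \lfloor (4n-5)/3 \rfloor$ and $kn < N \leq kn+n-1.$
Let $S$ and $Y$ be any smooth projective varieties of dimensions $2$ and
$n-2.$ Then $S \times Y$ has non-degenerate embeddings in $\mathbb P^N,$ of
arbitrarily large degree, all of whose $k$-th osculating spaces have
dimension $kn.$ In particular, for $N = kn+n-1$ property (A) does not
characterize the balanced scroll.
\end{corollary}

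\section{The Proofs}
For a vector space $U$ let $\mathbb P(U)$ be the space of lines in $U.$
Let $L$ be a line bundle on a smooth variety $X,$ and let $\sigma$ be a
section of $U \otimes L$ near $x.$ After trivializing $L,$ we denote by
$O^m_x(\sigma) \subset U$ the span of the partial derivatives of $\sigma$
at $x$ of order $\leq m.$ This space depends only on the $m$-jet of $\sigma.$
For a linear form $\lambda \in U^*$ we have
\begin{equation} \label{dual}
\lambda(O^m_x(\sigma)) = 0 \iff \lambda(\sigma) \in \mathfrak m_x^{m+1}.
\end{equation}
If $\sigma$ defines an embedding $X \subset \mathbb P(U),$ then
$\Osc^m_x X = \mathbb P(O^m_x(\sigma)).$

Both constructions end with a linear projection.

\begin{lemma} \label{proj}
Let $X \subset \mathbb P^M$ be a smooth non-degenerate $n$-fold and let
$2n+1 \leq N \leq M.$ Suppose that all the spaces $\Osc^k_x X$ lie in one
closed subset of dimension $\leq N.$ Then a general projection to
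$\mathbb P^N$ restricts to a non-degenerate embedding of $X.$ At each point it
preserves $\dim \Osc^m_x X$ for $m \leq k$ and does not increase it for
$m > k.$
\end{lemma}

\begin{proof}
A general center of dimension $M-N-1$ misses the given closed subset. It
also misses the secant variety of $X,$ which has dimension $\leq 2n+1.$
So the projection embeds $X.$ Linear maps commute with differentiation,
so the osculating spaces of the image are the images of those of $X.$
For $m \leq k$ the latter are disjoint from the center.
\end{proof}

We now prepare the proof of Theorem \ref{main} and keep its notation. Put
\[
b = a+k+1, \qquad u = kn+1+\binom{a+2}{2}, \qquad r = u - \binom{b+1}{2}.
\]
Then $2r = k(2n-k-2a-3)+2,$ so that \eqref{cond} gives
\begin{equation} \label{num}
r \geq 2n+2, \qquad k+2a+3 < 2n, \qquad n \geq 5, \qquad k \geq 6.
\end{equation}
In particular $b+3 \leq 2n < r,$ and hence $u \geq \binom{b+2}{2}+2.$
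For $s \in S$ let $\mathfrak n_s$ be the maximal ideal of $\mathcal O_{S,s}.$

\begin{lemma} \label{choice}
There are a line bundle $G$ on $S$ and a subspace $U \subset H^0(S,G)$ of
dimension $u$ such that $U \to G_s/\mathfrak n_s^{b+1}G_s$ is surjective
for all $s \in S.$
\end{lemma}

\begin{proof}
Let $G$ be a high power of a very ample bundle, so that $h^0(S,G) \geq u$
and $H^0(S,G)$ maps onto each $G_s/\mathfrak n_s^{b+1}G_s.$ For fixed $s,$
the $u$-tuples of sections which fail to span this space form a set of
codimension $u - \binom{b+2}{2} + 1 \geq 3.$ As $\dim S = 2,$ the span of
$u$ general sections has the required property.
\end{proof}

Fix such a space $U.$ For $0 \leq i \leq b+1$ let $E_i(s) \subset U$ consist
of the sections which vanish at $s$ to order at least $i.$ These spaces are
the fibres of a subbundle $E_i \subset U \otimes \mathcal O_S$ of corank
$\binom{i+1}{2}.$ For $i \leq b$ the quotient $E_i(s)/E_{i+1}(s)$ is the
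space of binary forms of degree $i.$ The numbers were chosen so that
\[
\rank E_{a+1} = kn+1 \quad \text{and} \quad \rank E_b = r.
\]
The {\sl level} at $s$ of a non-zero $\lambda \in U^*$ is the largest
$i \leq b$ with $\lambda(E_i(s)) \neq 0.$

\begin{lemma} \label{level}
If $\lambda$ has level $i$ at $s,$ then the image of
$\lambda : E_b \to \mathcal O_S$ has stalk $\mathfrak n_s^{b-i}$ at $s.$
\end{lemma}

\begin{proof}
This is clear for $i = b,$ so let $i < b.$ The claim may be checked in the
analytic local ring. Choose coordinates $z = (z_1,z_2)$ centered at $s$ and
trivialize $G.$ The form $\lambda$ vanishes on $E_{i+1}(s)$ but not on
$E_i(s).$ Hence $\lambda(g) = (Pg)(0)$ for all $g \in U,$ where $P$ is a
differential operator with constant coefficients, of order exactly $i.$
Let $P_i \neq 0$ be its homogeneous part of order $i.$

Let $t \mapsto e(t) \in E_b(t)$ be a local section of $E_b.$ The function
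$(t,z) \mapsto e(t)(z)$ belongs to the ideal $(z_1-t_1,z_2-t_2)^b.$ Therefore
\[
e(t)(z) = \varphi(z-t) + (\text{terms of order} > b \text{ in } t,z),
\]
where $\varphi$ is the part of degree $b$ of $e(0).$ Applying $P$ in the
variables $z$ and putting $z = 0,$ we get
\[
\lambda(e(t)) = (P_i\varphi)(-t) + (\text{terms of order} > b-i \text{ in } t).
\]
So the image lies in $\mathfrak n_s^{b-i}.$ By Lemma \ref{choice} every form
$\varphi$ of degree $b$ occurs. Moreover, $P_i$ maps the forms of degree $b$
onto those of degree $b-i,$ since its transpose is multiplication by the
non-zero polynomial $P_i.$ Thus the image maps onto
$\mathfrak n_s^{b-i}/\mathfrak n_s^{b-i+1},$ and Nakayama's lemma applies.
\end{proof}

The following dimension count is the main step.

\begin{lemma} \label{jets}
Let $x \in X$ and $s = \pi(x).$ Let $J$ be the vector space of $k$-jets at
$x$ of sections of $\pi^*E_b \subset U \otimes \mathcal O_X.$ Then
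\begin{itemize}
\item[(a)] $O^k_x(\sigma) \subset E_{a+1}(s)$ for all $\sigma \in J,$
\item[(b)] the jets $\sigma$ with $O^k_x(\sigma) \neq E_{a+1}(s)$ form a
closed subset of codimension $> n$ in $J.$
\end{itemize}
\end{lemma}

\begin{proof}
As $\pi$ is smooth, local coordinates $t_1,t_2$ at $s$ extend to local
coordinates $t_1,t_2,y_1,\ldots,y_{n-2}$ at $x.$ Let $\lambda \in U^*$ have
level $i$ at $s.$ By Lemma \ref{level} the image of the linear map
\[
\rho_\lambda : J \to \mathcal O_{X,x}/\mathfrak m_x^{k+1},
\qquad \sigma \mapsto \lambda(\sigma),
\]
is the ideal generated by $(t_1,t_2)^{b-i}.$ So the rank $c_i$ of
$\rho_\lambda$ is the number of monomials in $t,y$ which have total degree
$\leq k$ and degree $\geq b-i$ in $t.$

If $\lambda$ vanishes on $E_{a+1}(s),$ then $i \leq a$ and $b-i \geq k+1,$
so that $\rho_\lambda = 0.$ In view of \eqref{dual} this proves (a). It also
shows that $\rho_\lambda$ depends only on the restriction $\bar\lambda$ of
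$\lambda$ to $E_{a+1}(s).$

The set in (b) is closed, as it is defined by a rank condition. By
\eqref{dual} it is the union of the subspaces $\ker \rho_\lambda,$ where
$[\bar\lambda]$ runs through $\mathbb P(E_{a+1}(s)^*) = \mathbb P^{kn}.$ Let
$d_i$ be the dimension of the set of those $[\bar\lambda]$ which have level
$i.$ It suffices to show that $c_i - d_i > n$ for $a+1 \leq i \leq b.$
We distinguish three cases.

\smallskip
\noindent {\sl The case $i = a+1.$} Here $\bar\lambda$ is a form on
$E_{a+1}(s)/E_{a+2}(s),$ so $d_i = a+1.$ As $b-i = k,$ we have $c_i = k+1.$
Hence $c_i - d_i = k-a > n$ by \eqref{cond}.

\smallskip
\noindent {\sl The case $i = a+2.$} Here $\bar\lambda$ is a form on
$E_{a+1}(s)/E_{a+3}(s),$ so $d_i = 2a+4.$ As $b-i = k-1,$ we have
$c_i = k(n-1)+(k+1) = kn+1.$ Since $kn \geq 3k \geq 3n+3a+3,$ again
$c_i - d_i > n.$

\smallskip
\noindent {\sl The case $i \geq a+3.$} Here $d_i \leq kn$ and
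$b-i \leq k-2.$ Counting only the monomials of degree $k-2$ in $t$ and of
degree $\leq 2$ in $y,$ and using \eqref{num}, we find
\[
c_i \geq (k-1)\binom{n}{2} \geq 2(k-1)n > kn+n. \qedhere
\]
\end{proof}

We are now ready to prove the statements of Section 2.

\begin{proof}[Proof of Theorem \ref{powers}]
Let $B_j$ be the space of binary forms of degree $j.$ Note that
$\ell \geq k+1,$ and consider the morphism
\[
\nu : \mathbb P(B_n) \to \mathbb P(B_{n\ell}), \qquad [f] \mapsto [f^\ell].
\]
Let $f \neq 0$ and $m \leq \ell.$ By Euler's formula, the space $O^m_{[f]}$
may be computed by differentiating on the affine cone $B_n.$ The expansion
\[
(f+g)^\ell = \sum_{i=0}^{\ell} \binom{\ell}{i} f^{\ell-i}g^i
\]
shows that it is spanned by the forms $f^{\ell-i}g^i$ with $g \in B_n$ and
$i \leq m.$ By polarization the powers $g^i$ span the same space as the
products of $i$ elements of $B_n,$ and this space is $B_{ni}.$ Therefore
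\[
O^m_{[f]} = f^{\ell-m}B_{nm}, \qquad \dim O^m_{[f]} = mn+1
\qquad (0 \leq m \leq \ell).
\]
This holds for every $f \neq 0,$ whether or not $f$ has multiple roots.

The case $m = 1$ shows that $\nu$ is an immersion, and the case $m = \ell$
that its image is non-degenerate. By unique factorization $\nu$ is
injective. So $\nu$ is an embedding in $\mathbb P^{n\ell}$ which satisfies
(a) and (b). The union of its $k$-th osculating spaces is closed of
dimension at most $kn+n \leq N,$ and $2n+1 \leq N \leq n\ell.$ Lemma
\ref{proj} now gives the required embedding in $\mathbb P^N.$ Every curve on
the image has degree divisible by $\ell \geq 3,$ so there are no lines.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The conditions \eqref{cond} remain true if $a$ is replaced by $0.$ So in the
case $N = kn+1$ we may and do assume that $a = 0.$

Put $F = \pi^*E_b \otimes A^\ell$ and $H = H^0(X,F).$ For $\ell \gg 0,$ the
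bundle $F$ is the tensor product of a globally generated bundle and the
$k$-th power of a very ample line bundle. Then $H$ maps onto the $k$-jets of
$F$ at each point, and onto $F(x) \oplus F(x')$ for any two points
$x \neq x'.$ We claim that a general $\sigma \in H,$ viewed as a section of
$U \otimes A^\ell,$ has the following properties.
\begin{itemize}
\item[(i)] $O^k_x(\sigma) = E_{a+1}(\pi(x))$ for all $x \in X.$
\item[(ii)] $\dim O^1_x(\sigma) = n+1$ for all $x \in X.$
\item[(iii)] $\sigma(x)$ and $\sigma(x')$ are linearly independent in $U$
for all $x \neq x'.$
\end{itemize}

By Lemma \ref{jets}, the sections which violate (i) at a given point form a
set of codimension $> n$ in $H.$ As $\dim X = n,$ a general section
satisfies (i).

For (ii), fix $x$ and put $s = \pi(x).$ The vanishing of $\sigma(x)$ is a
condition of codimension $r.$ Once $\sigma(x)$ is given, the $n$ first
derivatives of $\sigma$ vary independently, each in a translate of the
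$r$-dimensional space $E_b(s).$ So the condition that one of them lies in the
span of $\sigma(x)$ and the preceding derivatives has codimension at least
$r-n.$ By \eqref{num} we have $r-n > n,$ and (ii) follows.

Similarly, (iii) fails for a given pair of points in codimension at least
$r-1.$ As $r-1 > 2n = \dim (X \times X),$ the claim is proved.

By (ii) and (iii), $\sigma$ defines an embedding $X \subset \mathbb P(U)$
with $\mathcal O_X(1) = A^\ell.$ By (i),
\[
\Osc^k_x X = \mathbb P(E_{a+1}(\pi(x)))
\]
has dimension $kn$ and depends only on $\pi(x).$ Suppose that a non-zero
$\lambda \in U^*$ vanishes on $X.$ Then it vanishes on all osculating
spaces, hence on $E_b(s) \subset E_{a+1}(s)$ for all $s \in S.$ This
contradicts Lemma \ref{level}. So $X$ is non-degenerate in $\mathbb P(U),$
a space of dimension $kn+\binom{a+2}{2}.$

If $N = kn+1,$ then $\mathbb P(U) = \mathbb P^N$ and we are done. Let
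$N \geq kn+2.$ The $k$-th osculating spaces are parametrized by the surface
$S,$ so their union is closed of dimension at most $kn+2 \leq N.$ Also
$N \geq 2n+1.$ We conclude by Lemma \ref{proj}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Put $a = \lfloor (n-8)/3 \rfloor.$ Then $a \geq 6,$ $k = n+a+1$ and
$3a+8 \leq n \leq 3a+10.$ Hence
\[
k(2n-k-2a-3) = k(n-3a-4) \geq 4k \geq 4n+2,
\]
so that \eqref{cond} holds. Since $a \geq 6,$ we also have
$\binom{a+2}{2} \geq 3a+9 \geq n-1.$ Now apply Theorem \ref{main} to the
projection $S \times Y \to S$ and let $\ell$ grow.
\end{proof}

\section{Examples}
We begin with the smallest case of Theorem \ref{powers}, in which no
projection is needed.

\begin{example} \label{cubes}
Let $n = k = 2,$ $\ell = 3$ and $N = 6.$ Up to constant factors, the
coefficients of $(x_0z_1^2+2x_1z_1z_2+x_2z_2^2)^3$ are
\[
x_0^3, \;\; x_0^2x_1, \;\; x_0^2x_2+4x_0x_1^2, \;\; 3x_0x_1x_2+2x_1^3, \;\;
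x_0x_2^2+4x_1^2x_2, \;\; x_1x_2^2, \;\; x_2^3.
\]
These cubics embed $\mathbb P^2$ in $\mathbb P^6$ as a surface of degree $9$
without lines. Its second osculating space has dimension $4$ at every
point, as for the scroll $S(2,3).$ Its third osculating space is
$\mathbb P^6$ at every point.
\end{example}

Next we give the numbers in the first case of Corollary \ref{cor}.

\begin{example} \label{curves}
Let $n = 26,$ so that $a = 6,$ $k = 33,$ $b = 40,$ $u = 887$ and $r = 67.$
Let $X$ be a product of $26$ smooth projective curves. The construction
embeds $X$ in $\mathbb P^{886},$ and the projection from a general plane maps
it isomorphically into $\mathbb P^{883}.$ There all its osculating spaces of
order $33$ have dimension $858,$ like those of the balanced scroll
$S(33,\ldots,33) \subset \mathbb P^{883}.$ If the curves are elliptic, $X$ is
an abelian variety. If they have genus $\geq 2,$ its canonical bundle is ample.
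\end{example}

\begin{remark} \label{rem}
The embeddings constructed for Corollary \ref{cor} violate (B) already for
$m = 2.$ Indeed, fix $x \in X.$ The derivatives of order $\leq 2$ of a
general $\sigma$ along the fibre of $\pi$ are $\binom{n}{2}$ general vectors
of $E_b(\pi(x)).$ Hence
\[
\dim \Osc^2_x X \geq \min \Big\{ \binom{n}{2}, r \Big\} - 1 \geq 2n+1,
\]
and the final projection preserves this dimension. So it remains open
whether (A) and (B) together characterize $S(k,\ldots,k)$ for $n \geq 3.$
By Corollary \ref{cor}, a proof valid for all $n$ and $k$ has to make use
of the osculating spaces of order less than $k.$
\end{remark}

\end{document}
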